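# An elementary proof of the logarithm law for unipotent flows on hyperbolic manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short geometric proof of Yu's logarithm law for unipotent flows on finite-volume hyperbolic manifolds and orbifolds. Large disjoint horoballs have well-separated base points, so a ray in a random direction that leaves one base point usually travels far before it passes near another. This observation replaces all the spectral theory in the earlier proofs.

## 1. Introduction

Let $\mathbb H=\mathbb H^{n+1}=\{(z,y):z\in\mathbb R^n,\ y>0\}$ be hyperbolic space, with distance $d$ and base point $j=(0,1)$. Let $G=\mathrm{Iso}^+(\mathbb H)$, let $\Gamma\subset G$ be a non-uniform lattice (torsion is allowed), and let $\sigma$ be the $G$-invariant probability measure on $X=\Gamma\backslash G$. For two points of $X$, we write $\operatorname{dist}$ for the distance between their images in $\Gamma\backslash\mathbb H$ under $\Gamma g\mapsto\Gamma gj$.

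**Theorem.** *Let $n\ge1$, let $\{g_t\}$ be a nontrivial one-parameter unipotent subgroup of $G$, and let $o\in X$. For $\sigma$-almost every $x\in X$,*

$$\limsup_{t\to\infty}\frac{\operatorname{dist}(o,xg_t)}{\log t}=\frac1n, \tag{1}$$

*and moreover*

$$\limsup_{t\to\infty}\Big(\operatorname{dist}(o,xg_t)-\frac1n\log t\Big)=+\infty. \tag{2}$$

For $n\ge2$, statement (1) is the main theorem of Yu [Y, Theorem 1.1], and (2) is the refinement in the last remark of that paper.

### Previous proofs

Sullivan [S] proved the logarithm law for geodesic flows. Athreya and Margulis [AM] proved it for unipotent flows on the space of lattices. Athreya [A] gave an elementary proof for hyperbolic surfaces, the case $n=1$. For $n\ge2$, the proofs I know of are spectral.

- Kelmer and Mohammadi [KM] (for $n\le2$) and Yu [Y] (for all $n\ge2$) bound the second moment of an incomplete Eisenstein series. Yu uses meromorphic continuation, a constant term formula for non-spherical Eisenstein series, and bounds for spherical harmonics to control the exceptional poles. Kelmer and Yu [KY2] have recently given uniform bounds for the secondary terms in this second moment formula.
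- Kelmer [K] found a shorter route, through an effective mean ergodic theorem. It uses the spectral decomposition of $L^2(\Gamma\backslash\mathbb H)$, the decay of spherical functions, and $L^p$ bounds for exceptional eigenfunctions, including residues of Eisenstein series. Kelmer and Yu [KY1] extended the logarithm law to general semisimple groups. Both papers also treat much more general targets than we do.

### What is new

The new contribution is the proof. It uses no Eisenstein series, spectral gap, rate of mixing, or second moment estimate. Their place is taken by Lemma 2, a return-time estimate proved by packing Euclidean balls. The argument is the same for every lattice and every dimension.

We quote only two classical qualitative facts, both of which are also used in [Y].

**(A) Cusp decomposition** ([GR]; see also [B]). There is a nonempty $\Gamma$-invariant family $\mathcal H$ of pairwise disjoint open horoballs, forming finitely many $\Gamma$-orbits, such that $\mathbb H\setminus\bigcup\mathcal H$ is compact modulo $\Gamma$.

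**(B) Moore's ergodicity theorem** [M]. Every unbounded one-parameter subgroup of $G$ acts ergodically on $(X,\sigma)$.

Several ideas are borrowed. The use of disjoint horoballs goes back to Sullivan [S]. Finding a set of positive measure and then invoking ergodicity follows [AM, KM, Y]. Our target sets are essentially those of [Y, §5]; for $n=1$ they are thickenings of the cross-section used in [MP]. The count in Lemma 2 is the kind of shadow count familiar from Pólya's orchard problem and the Lorentz gas (cf. [BGW]). The disjoint translates in §4 are the usual tower behind Kac's recurrence lemma.

## 2. Setup

**The flow.** The group $\{g_t\}$ is conjugate in $G$ to a group of translations

$$u_t(z,y)=(z+tv,y),\qquad |v|=1.$$

If $g_t=hu_th^{-1}$, then $\operatorname{dist}(xg_t,xhu_t)\le d(j,hj)$ for all $t$. Since $x\mapsto xh$ preserves $\sigma$, we may assume that $g_t=u_t$.

Let $K\subset G$ be the stabilizer of $j$. Let $M=\mathrm{SO}(n)\subset K$ act by $m(z,y)=(mz,y)$. Both groups carry their Haar probability measures.

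**Depth.** For $x=\Gamma g$, put $\mathcal H_x=g^{-1}\mathcal H$. This is well defined, and $\mathcal H_{xh}=h^{-1}\mathcal H_x$ for $h\in G$. Define

$$D(x)=d\Big(j,\ \mathbb H\setminus\bigcup\mathcal H_x\Big).$$

This is the distance from the image of $x$ in $\Gamma\backslash\mathbb H$ to the compact set in (A). Hence $\operatorname{dist}(o,x)=D(x)+O(1)$, and it suffices to prove the theorem with $D(xu_t)$ in place of $\operatorname{dist}(o,xg_t)$.

There is a constant $c>0$ such that

$$\sigma\{D>\log Y\}=cY^{-n}\qquad(Y\ge1). \tag{3}$$

To see this, move a horoball of $\mathcal H$ to $\{y>1\}$. Its stabilizer then acts by Euclidean isometries in $z$ and preserves $y$. The depth is $\log y$, and the volume element is $y^{-n-1}\,dz\,dy$. So the part of each cusp at depth greater than $\log Y$ has $Y^{-n}$ times the volume of that cusp.

**Two facts about horoballs.** A horoball not based at $\infty$ is a Euclidean ball

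$$H(\xi,a)=\{(z,y):|z-\xi|^2+y^2<ay\}$$

with base point $\xi\in\mathbb R^n$ and diameter $a$. Inversion in the unit sphere about $(\xi,0)$ maps it to $\{y>1/a\}$, and maps $j$ to a point of height $1/(1+|\xi|^2)$. Thus $H(\xi,a)\in\mathcal H_x$ contains $j$ exactly when $a>1+|\xi|^2$, and in that case

$$D(x)=\log\frac{a}{1+|\xi|^2}. \tag{4}$$

If $H(\xi,a)$ and $H(\xi',a')$ are disjoint, their Euclidean centres $(\xi,a/2)$ and $(\xi',a'/2)$ are at least $(a+a')/2$ apart. Squaring gives

$$|\xi-\xi'|^2\ge aa'. \tag{5}$$

## 3. A target with long return times

For $Y\ge2$, define

$$\Lambda_Y(x)=\{\xi\in\mathbb R^n: H(\xi,a)\in\mathcal H_x\text{ for some }a>Y\},$$

$$E_Y=\{x\in X:\ |\xi|<1\text{ for some }\xi\in\Lambda_Y(x)\}.$$

The set $E_Y$ is open. By (5), distinct points of $\Lambda_Y(x)$ are more than $Y$ apart.

**Lemma 1.** *We have $D>\log(Y/2)$ on $E_Y$, and $\sigma(E_Y)\ge\frac c2Y^{-n}$.*

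*Proof.* The first claim follows from (4).

For the second, suppose that $D(x)>\log Y$, and let $H\in\mathcal H_x$ contain $j$. For $k\in K$, the horoball $k^{-1}H\in\mathcal H_{xk}$ contains $j$ at the same depth. When $k$ is random, its base point is the endpoint of a uniformly random geodesic ray from $j$. This endpoint lies in $\{|\xi|<1\}$ with probability $1/2$, because the unit hemisphere is a hyperbolic hyperplane through $j$. When it does, (4) shows that the diameter of $k^{-1}H$ exceeds $Y$, so $xk\in E_Y$. By the $K$-invariance of $\sigma$ and (3),

$$\sigma(E_Y)=\int_X\int_K\mathbf 1_{E_Y}(xk)\,dk\,d\sigma(x)\ge\tfrac12\,\sigma\{D>\log Y\}=\tfrac c2Y^{-n}.\qquad\square$$

**Lemma 2.** *There is a constant $C=C(n)$ such that, for all $Y,T\ge2$ and every $x\in E_Y$,*

$$\operatorname{Prob}_{m\in M}\big(xmu_t\in E_Y\text{ for some }t\in[2,T]\big)\le \frac{CT}{Y^n}.$$

*Proof.* Implied constants depend only on $n$. Since $\Lambda_Y(xmu_t)=m^{-1}\Lambda_Y(x)-tv$, we have $xmu_t\in E_Y$ if and only if

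$$|\xi-t\,mv|<1 \tag{6}$$

for some $\xi\in\Lambda_Y(x)$.

By hypothesis, $\Lambda_Y(x)$ contains a point of norm less than $1$. That point cannot satisfy (6) with $t\ge2$. By separation, every other point has norm greater than $Y-1\ge Y/2$. So for $t\in[2,T]$, only points of

$$S=\{\xi\in\Lambda_Y(x):\ Y/2<|\xi|\le 2T\}$$

can satisfy (6).

Fix $\xi\in S$, and note that $|\xi|>1$. If (6) holds for some $t>0$, then the angle between $mv$ and $\xi$ is at most $\arcsin(1/|\xi|)$. This event has probability $\ll|\xi|^{1-n}$: for $n\ge2$ the vector $mv$ is uniformly distributed on $S^{n-1}$, and for $n=1$ the bound is trivial. The probability in the lemma is therefore $\ll\sum_{\xi\in S}|\xi|^{1-n}$.

The Euclidean balls $B(\xi,Y/2)\subset\mathbb R^n$, for $\xi\in S$, are pairwise disjoint. On $B(\xi,Y/2)$ we have $|z|\le2|\xi|\le4T$. Hence

$$Y^n\sum_{\xi\in S}|\xi|^{1-n}\ \ll\ \sum_{\xi\in S}\int_{B(\xi,Y/2)}|z|^{1-n}\,dz\ \le\ \int_{|z|\le4T}|z|^{1-n}\,dz\ \ll\ T.\qquad\square$$

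## 4. Proof of the theorem

**Upper bound.** Let $\varepsilon>0$. By (3),

$$\sum_{\ell\ge1}\sigma\Big\{x: D(xu_\ell)>\frac{1+\varepsilon}{n}\log\ell\Big\}=c\sum_{\ell\ge1}\ell^{-1-\varepsilon}<\infty.$$

Also $D(xu_t)=D(xu_{\lfloor t\rfloor})+O(1)$. Applying the Borel–Cantelli lemma and letting $\varepsilon\to0$ along a sequence, we get $\limsup_{t\to\infty}D(xu_t)/\log t\le1/n$ almost everywhere.

**Lower bound.** It remains to prove (2), which implies the lower bound in (1). Fix any $\lambda\ge2$ with $\lambda^n\ge4C$. For an integer $N\ge1$, put $Y=\lambda N^{1/n}$ and

$$F=\{x\in E_Y:\ xu_{2i}\notin E_Y\text{ for }i=1,\dots,N\}.$$

The set $E_Y$ is $M$-invariant. Apply Lemma 2 with $T=2N$, so that $CT/Y^n\le1/2$. It shows that, for each $x\in E_Y$, we have $xm\in F$ with probability at least $1/2$. By the $M$-invariance of $\sigma$ and Lemma 1,

$$\sigma(F)=\int_X\int_M\mathbf 1_F(xm)\,dm\,d\sigma(x)\ge\tfrac12\,\sigma(E_Y)\ge\frac{c}{4\lambda^nN}.$$

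The $N$ sets $Fu_{-2i}$, for $N<i\le2N$, are pairwise disjoint. Indeed, if $xu_{2i}$ and $xu_{2i'}$ both lay in $F$ with $i<i'$, then $xu_{2i}$ would return to $E_Y$ at time $2(i'-i)\le2N$, contrary to the definition of $F$. Their union $W_N$ therefore satisfies

$$\sigma(W_N)\ge\frac{c}{4\lambda^n}.$$

If $x\in W_N$, then $xu_t\in E_Y$ for some $t\in(2N,4N]$. For this $t$, Lemma 1 gives

$$D(xu_t)>\log\frac{\lambda N^{1/n}}2\ge\frac1n\log t+\log\frac\lambda8.$$

Since $\sigma$ is finite, the set $\bigcap_{N_0}\bigcup_{N\ge N_0}W_N$ also has measure at least $c/(4\lambda^n)>0$. On this set,

$$L(x):=\limsup_{t\to\infty}\Big(D(xu_t)-\frac1n\log t\Big)\ge\log\frac\lambda8.$$

The measurable function $L:X\to[-\infty,\infty]$ is invariant under the flow, because $\log(t+s)-\log t\to0$ for each fixed $s$. By (B), $L\ge\log(\lambda/8)$ almost everywhere. Letting $\lambda\to\infty$ along a sequence gives $L=+\infty$ almost everywhere. This proves (2), and hence (1). $\blacksquare$

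**Remark (individual cusps).** The compactness in (A) was used only to compare $D$ with $\operatorname{dist}(o,\cdot)$. If $\mathcal H$ is replaced by a single $\Gamma$-orbit of horoballs, the same proof gives (1) and (2) for the depth in any one prescribed cusp. This recovers [Y, Remark 2].
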